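# Engagement Maximization with Privately Informed Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform supplies information at a bounded rate to a user who may leave at any time, and it profits from her attention. It does not know her preferences and cannot commit beyond the next item it shows. We determine when the lack of commitment matters. If user types are ordered by their value of information, as when the cost of time is private, the platform can restrict attention to "serial dilutions": sequences of Poisson signals, each just good enough for the marginal user. The platform then earns its commitment profit in some equilibrium and, up to tie-breaking, in every equilibrium. The ordering is necessary, since any two unordered types make commitment valuable in some economy. In general, commitment can multiply profit by the largest number of pairwise unordered types, and by no more. We also find the optimal menu of feeds in a leading case and characterize when a single feed matches it.

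**Key Words:** Engagement, Dynamic Screening, Limited Commitment, Rational Inattention

**JEL Codes:** D82, D83, D86

## 1 Introduction

A recommendation algorithm begins a session knowing little about the person in front of it. Some users have an hour to spare and others have a minute. The algorithm learns which kind it faces by seeing who keeps scrolling, and it revises its plan as it learns. A user who understands this has reason to distrust any promise of better content later.

Hébert and Zhong (2022), henceforth HZ, ask whether such dynamic inconsistency limits what a platform can earn. In their model a principal (he) sends information to an agent (she) who has a limited processing capacity and chooses when to stop. They show that it is optimal to *dilute* a single experiment, that is, to deliver it at a Poisson time. They also show that this policy is credible.

HZ name the principal's knowledge of the agent's preferences as one of their key assumptions. Under it the algorithm has nothing to learn about the user. Yet learning about the other party is the classic source of commitment problems: it drives the Coase conjecture and the ratchet effect. HZ also leave open whether the principal does worse in other equilibria.

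We study the problem when preferences are private, and we consider all equilibria. The state space is any finite set, and the value of information, the capacity measure and the engagement measure are general convex functions. Call one type higher than another if she would give up more time for every experiment. Our main result is that **commitment is worthless in every economy if and only if this order on types is total**. The analysis has four parts.

- **The optimal feed (Theorem 1).** With $n$ ordered types, the optimum under commitment is a sequence of at most $n$ dilutions, computed from a recursion of static problems. Such sequences approximate the optimum for any distribution of ordered types.

- **Credibility (Theorem 2).** With ordered types, some equilibrium gives the principal his full commitment profit, and all equilibria do up to tie-breaking. If the cost of time is private and has no atoms, equality is exact in every equilibrium and for every period length. The case of one type answers the question HZ leave open.

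- **The value of commitment (Theorem 3).** Any two unordered types create a commitment gap in some economy. If at most $w$ types are pairwise unordered, every equilibrium yields at least $1/w$ of the commitment profit, again up to tie-breaking. The fraction is sharp for every $w$.

- **Menus (Theorem 4).** When all attention is profitable and time costs have a single-peaked density, the optimal mechanism imposes a minimum amount of information and otherwise lets the user choose. A single feed matches it for all such densities exactly when the decision problem is successively refinable. Every problem with two states is.

The argument for credibility runs as follows. Ordered types leave any feed in order. The stretch of the feed between two consecutive exits can therefore be replaced by a dilution paced for the next type to leave. In the resulting feed each item is worth its own time to everyone who is meant to see it. Nobody is asked to wait on a promise, so the principal can run this feed whatever the agent expects of him. With unordered types, one user may have to sit through content meant for another. She will do so only for a later reward, which the principal will not deliver once she is alone.

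### 1.1 Related Literature

The model and the use of dilutions come from HZ. They build on the capacity constraint of Hébert and Woodford (2023) and the notion of dilution in Pomatto, Strack and Tamuz (2023). Knoepfle (2020), Koh and Sanguanmoo (2022), and Koh, Sanguanmoo and Zhong (2024) study related problems with known preferences and no capacity limit. In that setting Koh and Sanguanmoo prove that commitment is unnecessary for general payoffs. Che, Kim and Mierendorff (2023) instead obtain a folk theorem for a sender who cares about the action and bears costs.

Two papers add private information while keeping commitment. Saeedi, Shen and Shourideh (2024) study two types with different priors about a binary state. Zhong (2025) screens private discount rates with prices and usage caps under a capacity constraint. We have neither commitment nor transfers.

The force behind Theorem 2 is positive selection: the least eager types leave first. Board and Pycia (2014) and Tirole (2016) show that this can make pricing time consistent, by an argument that goes back to Diamond (1971). Our principal also controls the evolution of the state, and he can back-load information to induce waiting. Theorems 1 and 3 determine when back-loading helps. The declining flow value in Proposition 1 parallels the prevailing charge in Weber's (1992) proof of the Gittins index theorem. The order on types is that of Whitmeyer (2022).

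The first part of Theorem 4 adapts the upper censorship argument of Kolotilin, Mylovanov and Zapechelnyuk (2022), and its solution resembles interval delegation in Kartik, Kleiner and Van Weelden (2021). Successive refinement is the notion studied by Equitz and Cover (1991).

Section 2 sets out the model. Section 3 solves it with commitment and Section 4 without. Section 5 adds menus, and Section 6 concludes. Proofs are in the appendix.

## 2 The Environment

### 2.1 The Agent's Problem

The state lies in a finite set $X$. Beliefs lie in the simplex $\mathcal P(X)$, whose vertices are $e_x$. The common prior $q_0$ is not a vertex. Time runs over $\{0,\Delta,2\Delta,\dots\}$ for a period length $\Delta>0$, and we write $\Delta=0$ for continuous time.

An agent of type $\theta$ who stops at time $\tau$ with belief $q$ receives $\hat u_\theta(q)-\kappa_\theta\tau$. Here $\hat u_\theta$ is continuous and convex, and $\kappa_\theta>0$. Stopping is irreversible. We divide by $\kappa_\theta$ and write her payoff as $u_\theta(q)-\tau$.

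We identify a type with the function $u_\theta$, up to an affine term. Types form a set $\Theta$ that is compact in the uniform norm. The type is private, independent of the state, and distributed according to $\mu$.

An *experiment* at $q$ is a distribution $\pi$ of posteriors with mean $q$. Let $\Pi(q)$ be the set of these, and let $\delta_q$ be the uninformative one. The value of $\pi$ to type $\theta$, in units of time, is
$$B_\theta(\pi)=\mathbb E^\pi[u_\theta]-u_\theta(q).$$

**Definition 1.** Write $\theta\preceq\theta'$ if $u_{\theta'}-u_\theta$ is convex, or equivalently if $B_\theta\le B_{\theta'}$ for all experiments at all beliefs. The set $\Theta$ is *ordered* if any two types are comparable. Its *width* is the largest number of pairwise incomparable types.

Throughout, $\Theta$ is ordered or finite. In the *private-cost model*, all types share a non-affine $\hat u$, and $\kappa$ has distribution function $F$ on $[\underline\kappa,\bar\kappa]\subset(0,\infty)$. These types are ordered, with lower costs ranked higher. In this model we write $U(\pi)=\mathbb E^\pi[\hat u]-\hat u(q)$.

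### 2.2 The Principal's Problem

Information is measured by a continuous, strictly convex function $H$, and the agent's capacity is $\chi>0$. A *feed* is a filtration together with a belief martingale $(q_t)$ starting at $q_0$, such that $H(q_t)-\chi t$ is a supermartingale. In continuous time we impose the usual conditions and càdlàg paths, and we require that every type have an optimal stopping time. The last requirement is automatic when $\Delta>0$.

Engagement up to time $t$ is
$$Y_t=G(q_t)-G(q_0)+\rho t,$$
where $G$ is continuous and convex and $\rho\ge0$. Given a feed, let $y(\theta)$ be the supremum of $\mathbb E[Y_\tau]$ over the stopping times that are optimal for $\theta$. The *commitment value* is
$$J_\Delta=\sup_{\text{feeds}}\int y(\theta)\,d\mu(\theta). \tag{P}$$

For $\pi\in\Pi(q)$, write $I(\pi)=\mathbb E^\pi[H]-H(q)$ and $\Gamma(\pi)=\mathbb E^\pi[G]-G(q)$. Let
$$D=\max_\theta\,(\max u_\theta-\min u_\theta),\qquad \bar Y=\max G-\min G+\rho D.$$
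An optimal stopping time has mean at most $D$, so $0\le y(\theta)\le\bar Y$.

### 2.3 Discussion

The main model of HZ has one type, $\Delta=0$ and $\rho=0$. Setting $G=0$ and $\rho=1$ makes the objective watch time, as in their Section 5. The capacity constraint is vacuous when $\chi\Delta$ is large.

Problem (P) shows the same feed to every type and breaks ties in the principal's favor. We allow menus in Section 5. To keep track of ties, let $J_\Delta(s)$ be the commitment value when each $u_\theta$ is replaced by $su_\theta$, and set
$$J_\Delta^-=\sup_{0<s<1}J_\Delta(s).$$
This is the commitment value that survives an arbitrarily small rise in time costs.

## 3 Optimal Policy

We first show that higher types stay longer.

**Lemma 1.** *Fix a feed and types $\theta\preceq\theta'$. If $\tau$ is optimal for $\theta$ and $\tau'$ is optimal for $\theta'$, then $\tau\vee\tau'$ is optimal for $\theta'$. Consequently $y(\theta)\le y(\theta')$.*

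*Proof.* See Appendix A.1. ∎

For $\Delta>0$ the lemma implies that $J_\Delta(s)$ is nondecreasing in $s$. Hence $J^-_\Delta=J_\Delta$ for all but countably many common rescalings of the time costs.

Now fix types $\theta_1\prec\dots\prec\theta_n$ in an ordered set $\Theta$. Write $B_j=B_{\theta_j}$ and $m_j=\mu\{\theta:\theta\succeq\theta_j\}$. The information sent between the exits of $\theta_{j-1}$ and $\theta_j$ reaches a mass $m_j$, and it must repay $\theta_j$ for the time it takes. This suggests the constraint set
$$C_j(q)=\{\delta_q\}\cup\big\{\pi\in\Pi(q):B_j(\pi)\ge\max\{\Delta,\ I(\pi)/\chi\}\big\}$$
and the relaxed problem
$$V_j(q)=\max_{\pi\in C_j(q)}\Big\{m_j\big(\Gamma(\pi)+\rho B_j(\pi)\big)+\mathbb E^\pi[V_{j+1}]\Big\},\qquad V_{n+1}=0. \tag{R}$$
With $n=1$ and $\Delta=\rho=0$, this is the relaxed problem of HZ.

### 3.1 Implementation

The *dilution of $\pi$ with duration $T$* holds the belief fixed until an arrival, and then draws it from $\pi$. The arrival occurs at rate $1/T$ if $\Delta=0$, and with probability $\Delta/T$ per period if $\Delta>0$. The dilution is feasible when $T\ge\max\{\Delta,I(\pi)/\chi\}$.

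A *serial dilution* runs stages $j=1,\dots,n$ in turn and then sends nothing. At the start of stage $j$ it picks some $\pi\in C_j(q)$ as a function of the current belief $q$. It skips the stage if $\pi=\delta_q$. Otherwise it runs the dilution of $\pi$ with duration $B_j(\pi)$, which leaves $\theta_j$ indifferent about continuing.

**Theorem 1.** *Let $\Theta$ be ordered and $\Delta\ge0$.*

1. *If $\Theta=\{\theta_1,\dots,\theta_n\}$, then $J_\Delta=V_1(q_0)$. This value is attained by a serial dilution whose experiments each have at most $|X|+3$ posteriors.*
2. *For any $\mu$ and any $n$, some serial dilution with at most $n+1$ stages earns at least $J_\Delta-\bar Y/n$.*
3. *$J_\Delta$ increases to $J_0$ as $\Delta$ decreases to $0$.*

*Proof.* See Appendix A.2. ∎

### 3.2 Illustrative Example

There are two equally likely states. Let $z\in[-1,1]$ be the difference between their posterior probabilities. The agent wants to guess the state, so $\hat u=|z|$. Take $G=H=z^2$, $\chi=1$ and $\rho=\Delta=0$. A share $15/16$ of users are casual, with $\kappa=4$. The rest are heavy users, with $\kappa=1$.

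In stage 2, let $b=\mathbb E^\pi|z'|$. The constraint and Jensen's inequality give $b^2-z^2\le I(\pi)\le b-|z|$. So no information can be sent if $|z|\ge1/2$, and otherwise the best posteriors are $\pm(1-|z|)$. Thus $V_2(z)=(1-2|z|)^+/16$.

Stage 1 maximizes $\mathbb E[z^2+V_2(z)]$ subject to $\mathbb E[|z|-4z^2]\ge0$. We have
$$z^2+V_2(z)+\tfrac38\big(|z|-4z^2\big)\le\tfrac3{32},$$
with equality at $|z|=1/4$, where the constraint binds. Hence $J_0=3/32$, while the best single dilution earns $1/16$. The values of $|z|$ at exit are as follows.

| Who chooses the information | Casual user | Heavy user |
|---|---|---|
| The agent | $1/8$ | $1/2$ |
| A principal who knows the type | $1/4$ | $1$ |
| A principal who does not | $1/4$ | $3/4$ |

The first signal arrives at rate $16$ and the second at rate $2$. The heavy user earns a rent of $3/16$, all of it before the casual users leave.

## 4 Characterization of Equilibrium

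### 4.1 Implications of credibility

Fix $\Delta>0$. In each period the principal *offers* an experiment $\pi$ at the current belief, with $I(\pi)\le\chi\Delta$. The agent sees the offer. She either leaves, or spends the period on it, in which case both players see the posterior. The principal therefore commits for one period only. Each accepted offer brings him the expected payoff
$$g(\pi)=\Gamma(\pi)+\rho\Delta\ge0.$$

An *equilibrium* is a perfect Bayesian equilibrium in Borel behavior strategies. The principal and every type act optimally after every history. Beliefs about the type follow Bayes' rule whenever the agent would have stayed with positive probability. We impose no Markov restriction and no refinement of other beliefs. The agent is *myopic* if she accepts exactly when $B_\theta(\pi)\ge\Delta$.

**Theorem 2.** *Let $\Theta$ be ordered and $\Delta>0$.*

1. *There is an equilibrium in which the agent is myopic and the principal earns $J_\Delta$.*
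2. *In every equilibrium the principal's payoff lies in $[J_\Delta^-,J_\Delta]$.*
3. *In the private-cost model with atomless $F$, every equilibrium gives him exactly $J_\Delta$. After any history at which the agent is present with positive probability, his continuation payoff is the commitment value at the current beliefs about the state and the type.*

*Proof.* See Appendix B.1. ∎

By part 3, the principal would gain nothing if he were offered commitment power in the middle of a session. For a known type, the theorem rules out less profitable equilibria.

**Corollary 1.** *Suppose there is one type, and that she would strictly benefit from acquiring information herself: $B(\pi)>I(\pi)/\chi$ for some $\pi\in\Pi(q_0)$. For all small $\Delta$, every subgame perfect equilibrium gives the principal $J_0$.*

*Proof.* The claim is immediate if $J_0=0$. Otherwise let $\pi^*$ solve (R) in continuous time, and take $\Delta<B(\pi^*)$. Mixing $\pi^*$ with a small weight on $\pi$ makes the constraint strict, so the mixture stays feasible for $s$ near $1$. Letting the weight vanish gives $J_\Delta^-=J_\Delta=J_0$. ∎

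Equilibrium also determines how the feed changes during a session. Let $v_t=U(\pi_t)/\Delta$ be the value per unit of time of the offer at $t$.

**Proposition 1.** *Consider any equilibrium of the private-cost model with atomless $F$. Suppose that $\rho>0$, or that exit beliefs almost surely satisfy $G(q)<\sum_xq_xG(e_x)$. Then almost surely, for as long as a positive mass of types accepts, $v_t$ is nonincreasing, and the types who remain after the offer at $t$ are those with $\kappa\le v_t$, up to a null set.*

*Proof.* See Appendix B.2. ∎

The feed thus weakly worsens along the path of play. Users look ahead, but they leave at the first item that is not worth its own time.

### 4.2 Unordered types

**Theorem 3.** *Let $\Theta$ be finite and $\Delta>0$.*

1. *If $\Theta$ has width $w$, every equilibrium gives the principal at least $J^-_\Delta/w$.*
2. *For every $w$ and every $\varepsilon>0$ there is an economy of width $w$ in which, for all small $\Delta$, $J^-_\Delta>0$, equilibria exist, and each gives him at most $(1+\varepsilon)J^-_\Delta/w$.*
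3. *Take any two incomparable types on any $X$, and let them be equally likely. There are a prior, a function $H$ and a constant $\gamma>0$ such that, for all small $\Delta$, equilibria exist and each gives him at most $J_\Delta^--\gamma$.*

*The economies in parts 2 and 3 have $G=0$ and $\rho=\chi=1$.*

*Proof.* See Appendix B.3. ∎

Theorem 2(1) and Theorem 3(3) give the characterization stated in the introduction. A compact set of types is ordered if and only if the commitment value is an equilibrium payoff in every economy whose types are drawn from that set.

## 5 Extension: Optimal Policy with Menus

A principal with commitment could also ask the agent questions or let her choose among feeds. We study this in the private-cost model with $G=H$ and $\rho=0$, the first leading case of HZ. We normalize $\chi=1$.

Any such mechanism gives type $\kappa$ an experiment $\pi_\kappa\in\Pi(q_0)$ and an expected stopping time $T_\kappa\ge I(\pi_\kappa)$. She can leave at once or imitate another type, so
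$$U(\pi_\kappa)-\kappa T_\kappa\ge\max\{0,\ U(\pi_{\kappa'})-\kappa T_{\kappa'}\}\quad\text{for all }\kappa'. \tag{IC}$$
Let $M$ be the supremum of $\int I(\pi_\kappa)\,dF$ under these constraints. Then $J_\Delta\le J_0\le M$.

Let $\bar I$ be the information in full revelation. For $i\in[0,\bar I]$ and $\kappa\ge0$, define
$$\Phi(i)=\max\{U(\pi):\pi\in\Pi(q_0),\ I(\pi)=i\},\qquad S(\kappa)=\max_i\{\Phi(i)-\kappa i\}.$$
The function $\Phi$ is continuous, concave and nondecreasing, with $\Phi(0)=0$. Call an experiment *efficient* if it attains $\Phi$. Let $i^B(\kappa)$ be the largest maximizer in the definition of $S$, so that $S(\kappa)=\int_\kappa^\infty i^B$. These are the agent's choice and surplus when she selects her own information.

**Definition 2.** The decision problem is *successively refinable* if, for every finite list of positive costs, maximizers of $U-\kappa I$ can be chosen to form a chain in the Blackwell order.

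A density is *single-peaked* if it is bounded, nondecreasing up to some $\kappa_m$, and nonincreasing afterwards.

**Theorem 4.**

1. *If $F$ has a single-peaked density $f$, then*
$$M=\sup_{i\in[0,\bar I]}\ \int_{\{\kappa:\ \kappa i\le\Phi(i)\}}\max\{i,\ i^B(\kappa)\}\,f(\kappa)\,d\kappa. \tag{1}$$
2. *$J_0=M$ for every single-peaked density if and only if the decision problem is successively refinable.*
3. *Every decision problem with two states is successively refinable.*

*Proof.* See Appendix C. ∎

Formula (1) describes a menu of all efficient experiments above a floor $i$. Users with high costs stay away, and users with intermediate costs learn more than they would like. Users with $i^B(\kappa)\ge i$ obtain their own preferred beliefs and their whole surplus $S(\kappa)$. The excessive learning that HZ identify thus falls on the marginal participants.

Under refinability, Theorems 1, 2 and 4 together show that every equilibrium payoff converges to $M$ as $\Delta\to0$. A platform that observes only whether the user is still present, and promises nothing, does as well as the best mechanism. Refinability can fail: Equitz and Cover (1991) present a three-state example with Shannon entropy.

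## 6 Conclusion

Whether an engagement-maximizing platform needs commitment depends on what it does not know about its users. If they differ in how much they value information, it needs none, and re-optimizing after every item costs it nothing. If they differ in which information they value, it can lose all but a fraction $1/w$ of its profit. Our proofs use the linear cost of time and the irreversibility of exit, both as in HZ. They do not cover discounting or users who leave and return.

## References

Bertsekas, D. and S. Shreve (1978). *Stochastic Optimal Control: The Discrete Time Case*. Academic Press.

Board, S. and M. Pycia (2014). Outside options and the failure of the Coase conjecture. *American Economic Review* 104.

Che, Y.-K., K. Kim and K. Mierendorff (2023). Keeping the listener engaged: A dynamic model of Bayesian persuasion. *Journal of Political Economy* 131.

Diamond, P. (1971). A model of price adjustment. *Journal of Economic Theory* 3.

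Dilworth, R. (1950). A decomposition theorem for partially ordered sets. *Annals of Mathematics* 51.

Equitz, W. and T. Cover (1991). Successive refinement of information. *IEEE Transactions on Information Theory* 37.

Hébert, B. and M. Woodford (2023). Rational inattention when decisions take time. *Journal of Economic Theory* 208.

Hébert, B. and W. Zhong (2022). Engagement maximization. arXiv:2207.00685, revised version.

Kartik, N., A. Kleiner and R. Van Weelden (2021). Delegation in veto bargaining. *American Economic Review* 111.

Knoepfle, J. (2020). Dynamic competition for attention. Working paper.

Koh, A. and S. Sanguanmoo (2022). Attention capture. arXiv:2209.05570.

Koh, A., S. Sanguanmoo and W. Zhong (2024). Persuasion and optimal stopping. arXiv:2406.12278.

Kolotilin, A., T. Mylovanov and A. Zapechelnyuk (2022). Censorship as optimal persuasion. *Theoretical Economics* 17.

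Pomatto, L., P. Strack and O. Tamuz (2023). The cost of information: The case of constant marginal costs. *American Economic Review* 113.

Saeedi, M., Y. Shen and A. Shourideh (2024). Getting the agent to wait. arXiv:2407.19127.

Strassen, V. (1965). The existence of probability measures with given marginals. *Annals of Mathematical Statistics* 36.

Tirole, J. (2016). From bottom of the barrel to cream of the crop: Sequential screening with positive selection. *Econometrica* 84.

Weber, R. (1992). On the Gittins index for multiarmed bandits. *Annals of Applied Probability* 2.

Whitmeyer, M. (2022). Making information more valuable. Working paper.

Zhong, W. (2025). Pricing access to dynamic information services. arXiv:2510.09859.

## Appendix A. Omitted Proofs for Section 3

Experiments carry the weak topology. We use the following selection theorem (Bertsekas and Shreve 1978, Proposition 7.33). Suppose an objective is upper semicontinuous (u.s.c.) on a compact metric set of pairs (state, action). Then its maximum over actions is u.s.c. in the state, and a Borel maximizer exists.

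### A.1 Proof of Lemma 1

Let $Z_t=u_\theta(q_t)-t$ and $Z'_t=u_{\theta'}(q_t)-t$. The difference $Z'-Z$ is a bounded submartingale. Therefore
$$\mathbb E[Z'_{\tau\vee\tau'}-Z'_{\tau'}]=\mathbb E[Z'_\tau-Z'_{\tau\wedge\tau'}]\ge\mathbb E[Z_\tau-Z_{\tau\wedge\tau'}]\ge0,$$
so $\tau\vee\tau'$ is optimal for $\theta'$. Since $Y$ is a submartingale, $\mathbb E[Y_\tau]\le\mathbb E[Y_{\tau\vee\tau'}]\le y(\theta')$. ∎

### A.2 Proof of Theorem 1

**Step 1: (R) has a solution.** The set of pairs $(q,\pi)$ with $\pi\in C_j(q)$ is compact. If $V_{j+1}$ is bounded and u.s.c., so is the objective. By induction the maxima exist, and each $V_j$ is bounded and u.s.c.

Given $q$, the mean of $\pi$, the numbers $B_j(\pi)$ and $I(\pi)$, and the objective form the expectation of a bounded Borel map into $\mathbb R^{|X|+2}$. Such an expectation lies in the convex hull of the range. By Carathéodory's theorem, some maximizer has at most $|X|+3$ posteriors.

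Suppose this maximizer is $p\delta_q+(1-p)\pi'$, with $0<p<1$ and $\pi'(\{q\})=0$. Both components lie in $C_j(q)$ and the objective is affine, so one of them is also a maximizer. We may therefore assume that every arrival moves the belief.

**Step 2: a serial dilution earns at least $V_1(q_0)$.** Build it from these maximizers. During stage $j$, the process $u_\theta(q_t)-t$ has drift $B_\theta(\pi)/B_j(\pi)-1$ per unit of time. This is nonnegative if $\theta\succeq\theta_j$ and nonpositive otherwise. After the last stage the drift is $-1$.

It is thus optimal for $\theta$ to stay for exactly the stages with $\theta_j\preceq\theta$. Stage $j$ then earns $m_j(\Gamma(\pi)+\rho B_j(\pi))$, and the expected total is $V_1(q_0)$. This step applies to any finite subset of an ordered $\Theta$.

**Step 3: no feed earns more when $\Theta=\{\theta_1,\dots,\theta_n\}$.** Take a feed and optimal stopping times $\tau_j$. Let $\sigma_0=0$ and $\sigma_j=\tau_1\vee\dots\vee\tau_j$. By Lemma 1, $\sigma_j$ is optimal for $\theta_j$.

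Conditional on $\mathcal F_{\sigma_{j-1}}$, let $\pi$ be the law of $q_{\sigma_j}$ and $T$ the mean of $\sigma_j-\sigma_{j-1}$. Optional sampling gives $\pi\in\Pi(q_{\sigma_{j-1}})$ and $I(\pi)\le\chi T$. Also $B_j(\pi)\ge T$ almost surely, since otherwise $\theta_j$ would gain by stopping at $\sigma_{j-1}$ where this fails.

The event $\{\sigma_j=\sigma_{j-1}\}$ lies in $\mathcal F_{\sigma_{j-1}}$. On it $\pi$ is uninformative, and off it $T\ge\Delta$. Hence $\pi\in C_j(q_{\sigma_{j-1}})$, and
$$m_j\,\mathbb E[Y_{\sigma_j}-Y_{\sigma_{j-1}}]\le\mathbb E[V_j(q_{\sigma_{j-1}})]-\mathbb E[V_{j+1}(q_{\sigma_j})].$$
Summing over $j$ gives
$$\sum_j\mu(\theta_j)\mathbb E[Y_{\tau_j}]\le\sum_j\mu(\theta_j)\mathbb E[Y_{\sigma_j}]\le V_1(q_0).$$
This proves part 1.

**Step 4: general distributions.** Normalize each $u_\theta$ to vanish at the vertices. Then $\theta\prec\theta'$ implies $u_{\theta'}\le u_\theta$ and $u_{\theta'}\ne u_\theta$. The map $\theta\mapsto-\int u_\theta(q)\,dq$ is therefore continuous and strictly increasing, and it identifies $\Theta$ with a compact subset of $\mathbb R$.

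Form a grid from the endpoints of $\Theta$ and the $k/n$ quantiles of $\mu$, for $0<k<n$. Each open gap between neighboring grid points has mass at most $1/n$. Let $\mu^n$ be obtained by rounding types down to the grid. For any feed, $y$ is nondecreasing with values in $[0,\bar Y]$, so
$$\int y\,d\mu\le\int y\,d\mu^n+\bar Y/n.$$
The weights $m_j$ are the same under $\mu$ and $\mu^n$. Steps 2 and 3 give
$$V_1(q_0)\le J_\Delta\le V_1(q_0)+\bar Y/n \tag{2}$$
for this grid, which proves part 2.

For a fixed grid, $V_1(q_0)$ is nonincreasing in $\Delta$. The serial dilution for $\Delta=0$ uses finitely many informative experiments, each with $B_j\ge I/\chi>0$. It therefore remains feasible for small $\Delta$. Part 3 now follows from (2). ∎

## Appendix B. Omitted Proofs for Section 4

### B.1 Proof of Theorem 2

**Upper bound.** Run the principal's equilibrium strategy as if the agent never left. Let $\mathcal F_t$ record the history, the offer at $t$, and an independent random variable that carries the agent's randomization. This is a feed, and each type's strategy is an optimal stopping time for it. So the principal earns at most $J_\Delta$.

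**Lower bound.** At any history, type $\theta$ must accept an offer with $B_\theta(\pi)>\Delta$, because accepting and then leaving is strictly better than leaving now.

Fix $s<1$ and a grid. Let the principal deviate to the serial dilution that solves (R) for the types $su_\theta$. Each offer in stage $j$ has $B_j=\Delta/s>\Delta$. All types above or equal to $\theta_j$ therefore stay through stage $j$, and any other acceptances add nonnegative amounts. By (2), refining the grid shows that the equilibrium payoff is at least $J_\Delta(s)$. This proves part 2.

In the private-cost model take $s=1$. Offers in stage $j$ have $U=\kappa_j\Delta$, so all types with $\kappa<\kappa_j$ accept. If $F$ is atomless, these have mass $m_j$, and the payoff is at least $J_\Delta$. After a history at which the agent is present with positive probability, the posterior about $\kappa$ is absolutely continuous with respect to $F$. It is thus atomless, and the same argument applies to the continuation game. This proves part 3.

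**Existence.** Let $\bar\theta$ be the highest type. Let $m(\theta)=\mu\{\theta'\succeq\theta\}$, which is u.s.c. Consider a dynamic program with states $(q,\theta)$. The principal may quit, with payoff zero. Or he may choose $\theta'\succeq\theta$ and $\pi\in\Pi(q)$ such that
$$I(\pi)\le\chi\Delta,\qquad B_{\theta'}(\pi)=\Delta. \tag{3}$$
He then receives $m(\theta')g(\pi)$ and moves to $(q',\theta')$, with $q'$ drawn from $\pi$.

By the selection theorem, the $N$-period values $W_N$ are u.s.c. Each step raises the mean of $u_{\bar\theta}$ by at least $\Delta$. So from any state, the expected number of steps is at most $D/\Delta$ and the expected reward is at most $\bar Y$. Markov's inequality gives
$$0\le W_{N+k}-W_N\le\bar YD/(N\Delta).$$

The uniform limit $W$ is u.s.c., is nonincreasing in $\theta$, and solves the Bellman equation. A Borel maximizer in that equation defines a policy that earns $W$, because $W$ is bounded and the process ends almost surely. We may take $\theta'$ to be the lowest type $\succeq\theta$ with $B_{\theta'}(\pi)\ge\Delta$. That type also satisfies (3) and gives a weakly higher value.

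Define strategies as follows. The agent is myopic. Let $\theta$ be the lowest type that would have accepted all past offers. If $m(\theta)>0$, the principal holds the belief $\mu(\cdot\mid\theta'\succeq\theta)$ and follows the policy, offering $\delta_q$ when it quits. If $m(\theta)=0$ or no such type exists, he believes forever that the type is $\bar\theta$, and he follows the corresponding policy for that single type. These beliefs obey Bayes' rule.

*The principal cannot gain by deviating.* An offer that no remaining type accepts earns zero. For any other offer $\pi$, let $\theta'$ be the lowest remaining type that accepts, and set $\alpha=\Delta/B_{\theta'}(\pi)\in(0,1]$. The offer $\alpha\pi+(1-\alpha)\delta_q$ satisfies (3), so
$$W(q,\theta')\ge m(\theta')\big(\alpha\Gamma(\pi)+\rho\Delta\big)+\alpha\,\mathbb E^\pi[W(\cdot,\theta')]+(1-\alpha)W(q,\theta').$$
Rearranging and using $\alpha\le1$ gives
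$$W(q,\theta)\ge W(q,\theta')\ge m(\theta')g(\pi)+\mathbb E^\pi[W(\cdot,\theta')].$$
Since $W$ and all rewards are nonnegative, iteration bounds the payoff of every strategy by $W$.

*The agent cannot gain by deviating.* The net payoff of type $\theta$ is the expected sum of the gains $B_\theta(\pi_t)-\Delta$ over the periods she stays. Suppose the current gain is negative and she stays. By construction, every later offer is uninformative or satisfies (3) for some $\theta'\succeq\theta$. All her later gains are then nonpositive. So the myopic rule collects every positive gain and no negative one, and it is optimal after every history.

A myopic agent accepts when indifferent. The lower bound argument therefore applies with $s=1$, and this equilibrium pays $J_\Delta$. ∎

### B.2 Proof of Proposition 1

All statements hold almost surely on the equilibrium path. Take an offer $\pi$ that a positive mass accepts. Let $\kappa^*$ be the highest cost in the support of the accepting types. Let $r(\kappa)$ be the gain, in units of $\hat u$, from accepting and then stopping optimally. It is continuous and nonincreasing, so $r(\kappa^*)\ge0$.

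Suppose $r(\kappa^*)>0$. Consider a committed feed that draws the following lottery in each period, until one of the first two outcomes occurs.

- With probability $1-\epsilon$, it runs $\pi$ and then follows the equilibrium.
- With probability $\epsilon\eta$, it reveals the state.
- Otherwise it sends nothing.

Capacity holds for small $\eta$. For small $\epsilon$, all types $\kappa\le\kappa^*$ wait, since $(1-\epsilon)r(\kappa)>\epsilon\kappa\Delta$.

If $\rho>0$, take $\eta=0$, which adds time and leaves exit beliefs unchanged. If $\rho=0$, take $\eta>0$, which raises $\mathbb E[G]$ by the hypothesis on exit beliefs. In both cases the feed earns more than the equilibrium continuation, contradicting Theorem 2(3). Hence $r(\kappa^*)=0$.

It follows that the highest cost in the support of the principal's belief always has zero continuation value. For an offer accepted by a positive mass, this follows from $r(\kappa^*)=0$ and monotonicity. For any other offer, $r\le0$ almost everywhere, and hence on the whole support.

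Apply this in the period after $\pi$, when the highest cost is $\kappa^*$. We obtain $0=r(\kappa^*)=U(\pi)-\kappa^*\Delta$, so $v_t=\kappa^*$. Every remaining type with a lower cost strictly prefers to accept. Since supports only shrink, $v_t$ is nonincreasing. ∎

### B.3 Proof of Theorem 3

**Part 1.** By Dilworth's (1950) theorem, a finite partial order of width $w$ can be partitioned into $w$ chains. The payoff of a feed is the sum of its payoffs from these chains. So for each $s<1$, some chain has commitment value at least $J_\Delta(s)/w$ when weighted by $\mu$. The lower bound in B.1 secures this value, because types outside the chain contribute nonnegative amounts.

Parts 2 and 3 use the following lemma.

**Lemma 2.** *Let $\Theta$ be finite, with masses $\mu_k>0$, and let $\rho>0$. Suppose $B_j(\pi)+B_k(\pi)<2\Delta$ for every feasible offer at every belief and all $j\ne k$. Then an equilibrium exists. Every equilibrium pays at most $\max_k\mu_kJ^k$, where $J^k$ is the commitment value when the type is known to be $k$.*

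*Proof.* Fix an equilibrium, and run the principal's strategy as if the agent never left. Let $\tau_k$ be the first time at which type $k$ leaves with probability one. Continuing is optimal for her before $\tau_k$, and stopping is optimal at $\tau_k$. Her value process is thus a martingale up to $\tau_k$, so $\mathbb E[\tau_k]\le D$ and $\tau_k$ is optimal. Let $\sigma$ be the first time $t$ at which at most one type has $\tau_k>t$.

Suppose $\tau_k>\sigma$. Given the history and the offer at $\sigma$, let $\pi$ be the law of $q_{\tau_k}$ and $T$ the mean of $\tau_k-\sigma$. Then $T\ge\max\{\Delta,I(\pi)/\chi\}$. The principal's continuation payoff is at most $p(\Gamma(\pi)+\rho T)$, where $p>0$ is his belief in type $k$.

If $B_k(\pi)>T$, he could instead offer the dilution of $\pi$ with a duration $T'\in(T,B_k(\pi))$ until the belief moves. Type $k$ would have to accept, and he would earn at least $p(\Gamma(\pi)+\rho T')$. This is a profitable deviation. So the last type has no rent at $\sigma$, almost surely.

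The sum of the net payoffs of all types is therefore
$$\mathbb E\sum_{t<\sigma}\ \sum_{k:\,\tau_k>t}\big(B_k(\pi_t)-\Delta\big).$$
Each inner sum has at least two terms, so it is negative by the hypothesis, averaged over pairs. The total must be nonnegative. Hence $\sigma=0$ almost surely. At most one type accepts the first offer, which gives the bound.

For existence, let the agent be myopic. No offer is acceptable to two types. After the first offer the principal believes forever in the type that would accept it, or in type 1 if there is none. He then plays the equilibrium of Theorem 2(1) for that type. Initially he makes the offer prescribed for a type that maximizes $\mu_kJ^k$, which is optimal. Each prescribed offer is uninformative, or has $B_k=\Delta$ for some $k$ and hence $B_j<\Delta$ for all $j\ne k$. No type expects a positive future gain, so the myopic rule is optimal. ∎

**Part 2.** We may assume $\varepsilon<1$. Let $X=\{0,1\}^w$ with the uniform prior, and let $\psi_k(q)=(2q(x_k=1)-1)^2$. For a large $L$, set $a_k=L^k$ and
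$$H=\sum_ka_k\psi_k+\|q\|^2,\qquad u_k=(1+\varepsilon)a_k\psi_k,\qquad\mu_k=c/a_k,$$
where $c$ normalizes $\mu$. These $w$ types are pairwise incomparable.

Every offer satisfies $B_j+B_k\le(1+\varepsilon)I<2\Delta$. Type $k$ stays for an expected time of at most $(1+\varepsilon)a_k$. By Lemma 2, equilibria exist and pay at most $(1+\varepsilon)c$.

With commitment, reveal the bits in order, using a dilution of duration $a_k+1$ for bit $k$. This is feasible for $\Delta\le1$. Choose $s<1$ with $s(1+\varepsilon)=1+\varepsilon/2$. At any time before bit $k$ arrives, the type $su_k$ gains at least
$$(1+\varepsilon/2)a_k-\sum_{j\le k}(a_j+1)$$
by waiting for it. This is positive when $L$ is large. Hence $J^-_\Delta\ge\sum_k\mu_ka_k=cw$.

**Part 3.** Let $d=u_2-u_1$, normalized to vanish at the vertices. It is neither convex nor concave. After relabeling the types, $d(q')<0$ at some interior point $q'$. We first find a prior $q_0$ and a finitely supported $\pi^*\in\Pi(q_0)$ such that
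$$\mathbb E^{\pi^*}[d]<d(q_0)<0,\qquad d<0\text{ at every posterior that is not a vertex.} \tag{4}$$

If $d<0$ on the whole interior, any violation of convexity in the interior gives (4).

Otherwise, move from $q'$ toward an interior point where $d\ge0$, and let $q''$ be the first zero of $d$. Choose $\beta>0$ so that $q\ge\beta q'$ coordinatewise for all $q$ on the segment $[q',q'']$. Take $q_0\ne q''$ on this segment, close enough to $q''$ that $\beta d(q')<d(q_0)<0$. Let $\pi^*$ put mass $\beta$ on $q'$ and mass $q_{0,x}-\beta q'_x$ on each $e_x$. Then (4) holds.

Let $\phi_q$ denote full revelation at $q$, and set $H=(u_1+u_2)/2+\eta\|q\|^2$. By (4), for small $\eta>0$,
$$B_2(\pi^*)<I(\pi^*)<B_1(\pi^*),\qquad B_1(\phi_q)<I(\phi_q)<B_2(\phi_q).$$
The second pair of inequalities holds at $q=q_0$ and at every posterior of $\pi^*$ that is not a vertex. Informative offers have $B_1+B_2<2I\le2\Delta$, so Lemma 2 applies. Equilibria exist and pay at most $B_2(\phi_{q_0})/2$.

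With commitment, first dilute $\pi^*$ with duration $I(\pi^*)$. If the posterior $q$ is not a vertex, then dilute $\phi_q$ with duration $(1-\lambda)I(\phi_q)+\lambda B_2(\phi_q)$. For small $\Delta$ this is feasible for all $\lambda\in[0,1]$.

At $\lambda=0$ the total expected duration is $I(\phi_{q_0})<B_2(\phi_{q_0})$. At $\lambda=1$ it is $I(\pi^*)+B_2(\phi_{q_0})-B_2(\pi^*)>B_2(\phi_{q_0})$. So it equals $B_2(\phi_{q_0})$ at some $\lambda^*\in(0,1)$.

For $\lambda<\lambda^*$, type 1 strictly prefers to stay through the first stage, and type 2 always strictly prefers to stay to the end. Both preferences survive scaling by $s$ near $1$. Letting $\lambda\uparrow\lambda^*$ gives
$$J_\Delta^-\ge\tfrac12I(\pi^*)+\tfrac12B_2(\phi_{q_0}).$$
Take $\gamma=I(\pi^*)/2$. ∎

## Appendix C. Omitted Proofs for Section 5

### C.1 Proof of Theorem 4(1)

For a floor $i$, let $i^*(\kappa)=\max\{i,i^B(\kappa)\}$ if $\kappa i\le\Phi(i)$, and $i^*(\kappa)=0$ otherwise. Offer all efficient experiments with $I\ge i$, each diluted with duration $I$. By concavity of $\Phi$, it is optimal for type $\kappa$ to choose $i^*(\kappa)$. So $M$ is at least the right side of (1).

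Conversely, take any family satisfying (IC). The rent $r(\kappa)=U(\pi_\kappa)-\kappa T_\kappa$ is convex, with subgradient $-T_\kappa$. Thus $T$ is nonincreasing, and $\int_\kappa^{\bar\kappa}T\le r(\kappa)\le S(\kappa)$. Give costs below $\underline\kappa$ the outcome of $\underline\kappa$, which preserves these inequalities. Set $T=0$ above $\bar\kappa$, and define
$$R(\kappa)=\int_\kappa^\infty\min\{T_k,\bar I\}\,dk.$$
This function is convex, nonincreasing and $\bar I$-Lipschitz, with $0\le R\le S$. The principal's payoff is at most $\int(-R')f$.

Each nonempty set $\{f>z\}$ is an interval with endpoints $l(z)\le\kappa_m\le h(z)$. Therefore
$$\int(-R')f=\int\big(R(l(z))-R(h(z))\big)\,dz. \tag{5}$$
The bound rises if $R$ is raised to the left of $\kappa_m$ and lowered to the right. There are two cases.

*Case 1: $R(\kappa_m)<\Phi(\bar I)-\kappa_m\bar I$.* By the Lipschitz bound, replacing $R$ with $(R(\kappa_m)+\bar I(\kappa_m-\kappa))^+$ is such a change. The resulting bound is at most $\bar I\,F(\Phi(\bar I)/\bar I)$, which is the payoff of the floor $\bar I$.

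*Case 2: $R(\kappa_m)\ge\Phi(\bar I)-\kappa_m\bar I$.* By continuity, there is an $i\ge i^B(\kappa_m)$ for which the line $\ell(\kappa)=\Phi(i)-\kappa i$ equals $R$ at $\kappa_m$. This line touches $S$ at some $a\in[0,\kappa_m]$. We can take $a<\kappa_m$ unless $i=i^B(\kappa_m)$.

The function $R^*(\kappa)=\int_\kappa^\infty i^*$ equals $S$ on $[0,a]$ and $\ell^+$ on $[a,\infty)$. Since $R\le S$ and $R$ is convex, $R\le R^*$ on $[0,\kappa_m]$, with equality at $\kappa_m$. The left derivative of $R^*$ at $\kappa_m$ is $-i$, so that of $R$ is at least $-i$. Convexity and $R\ge0$ then give $R\ge R^*$ on $[\kappa_m,\infty)$. By (5), the floor $i$ earns at least as much as the given family. ∎

### C.2 Proof of Theorem 4(2)

**Sufficiency.** We first show that refinability gives a Blackwell chain of efficient experiments for any finite set of information levels in $[0,\bar I]$.

Let $E$ be the set of levels that uniquely maximize $\Phi(i)-\kappa i$ for some $\kappa>0$. Definition 2 gives the claim for levels in $E$. It extends to $E^*=\overline E\cup\{0,\bar I\}$, because $\Pi(q_0)$ is compact and the Blackwell order is closed.

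Any other level lies in the interval of maximizers for some $\kappa\ge0$. Maximizers are unique for all but countably many costs, so the endpoints of this interval lie in $E^*$. Mixtures of the two endpoint experiments are efficient, and they increase in the Blackwell order with the weight on the upper one. Inserting these mixtures proves the claim.

Now fix a floor $i$ and costs $\kappa_1>\dots>\kappa_n$ in $[\underline\kappa,\bar\kappa]$, with $\kappa_1i\le\Phi(i)$. Let $i_0=0$ and $i_j=i^*(\kappa_j)$. Take a chain of efficient experiments at these levels. Laws that increase in the convex order are the marginals of a martingale (Strassen 1965). Let $q^0,\dots,q^n$ be such a martingale, with $q^0=q_0$.

The conditional law of each step satisfies $U\ge\kappa_jI$ almost surely:

- If $i_j=i^B(\kappa_j)$, cancelling the step where the inequality fails would give $\kappa_j$ a surplus above $S(\kappa_j)$.
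- If $i_j=i$ and $j=1$, the inequality is $\kappa_1i\le\Phi(i)$.
- If $i_j=i$ and $j>1$, then $i_{j-1}=i$ too, and the step is uninformative by strict convexity of $H$.

The steps are therefore feasible in (R), and
$$J_0\ge\sum_jF(\kappa_j)(i_j-i_{j-1}).$$
These are lower Riemann sums for $\int i^*\,dF$. Refining the grid and using (1) gives $J_0\ge M$.

**Necessity.** Fix costs $k_1>\dots>k_n>0$. Let $\underline\kappa=k_n/2$, $\kappa_m=2k_1$ and $i=i^B(\kappa_m)$. Choose $\bar\kappa>\kappa_m$ with $\bar\kappa i\ge\Phi(i)$. On $[\underline\kappa,\bar\kappa]$ take the density
$$f(\kappa)=c\,\big(\min\{\kappa,\kappa_m\}-\underline\kappa\big).$$
For the floor $i$ we have $R^*=S$ up to $\kappa_m$, and $R^*(\bar\kappa)=0$. By (5), $M\ge c\int_{\underline\kappa}^{\kappa_m}S$.

A feed with rent function $r$ has $y\le-r'$ almost everywhere. It therefore earns at most $c\int_{\underline\kappa}^{\kappa_m}r$, and $r\le S$.

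If $J_0=M$, there is a sequence of feeds whose rents converge to $S$ in $L^1[\underline\kappa,\kappa_m]$. Rents are monotone and $S$ is continuous, so they converge at each $k_j$. By Lemma 1, each feed has nested optimal stopping times for $k_1,\dots,k_n$. The laws of the stopped beliefs form a Blackwell chain and satisfy $U-k_jI\ge r(k_j)$. A convergent subsequence gives a chain of maximizers of $U-k_jI$. ∎

### C.3 Proof of Theorem 4(3)

Let $\pi$ be optimal for $\kappa$, and $\pi'$ for $\kappa'<\kappa$. We may assume that $\pi$ is informative. Let $[l,h]$ be the convex hull of its support.

Optimality of $\pi$ implies that some line lying weakly above $\hat u-\kappa H$ touches it at $l$ and $h$. Splitting a belief in $(l,h)$ into these two endpoints thus weakly raises the mean of $\hat u-\kappa H$. It strictly raises the mean of $H$, and hence that of $\hat u-\kappa'H$. So $\pi'$ puts no mass on $(l,h)$.

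Take any continuous convex function and subtract the line that agrees with it at $l$ and $h$. The result is nonpositive on $[l,h]$ and nonnegative outside $(l,h)$. Since $\pi$ and $\pi'$ have the same mean, $\pi'$ dominates $\pi$ in the convex order, which is the Blackwell order. ∎
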